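\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\X}{\boldsymbol{X}}
\newcommand{\G}{\boldsymbol{G}}
\newcommand{\Q}{\boldsymbol{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\title{High-dimensional invariance principles for homogeneous sums:\\ the optimal exponent without fourth moment conditions}
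\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an invariance principle for high-dimensional vectors of homogeneous sums that requires no fourth moment condition, so the approximating law may be far from Gaussian. Consider $d$ multipartite (for instance, decoupled) sums of bounded order with maximal influence $\tau$. Replacing the inputs by Gaussian variables changes the probability of every hyperrectangle by at most a constant times $\tau^{1/4-\eta}$ times a power of $\log d$, for any $\eta>0$. Nothing is assumed about correlations or about the spectra of the kernels. The exponent $1/4$ does not depend on the order, and it is optimal for every order at least two. The proof combines a comparison of maxima at scale $\tau^{1/2}$ with a Nazarov type inequality for maxima of Gaussian multilinear forms; the exponents in both are optimal. For sums that are not multipartite, we show that no such bound holds in general, and we give two sufficient conditions.
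\end{abstract}

\section{Introduction}

Let $\X=(X_i)_{i=1}^N$ be independent random variables with mean zero and variance one, and let $\G=(G_i)_{i=1}^N$ be a standard Gaussian vector. A symmetric kernel $f:[N]^q\to\R$ that vanishes on diagonals defines the \emph{homogeneous sum} of order $q$ and the \emph{influences}
\[
Q(f;\X)=\sum_{i_1,\dots,i_q=1}^Nf(i_1,\dots,i_q)X_{i_1}\cdots X_{i_q},\qquad
\Inf_i(f)=\sum_{i_2,\dots,i_q=1}^Nf(i,i_2,\dots,i_q)^2 .
\]
Two kinds of limit theorems are available when the influences are small. The \emph{invariance principle} of Rotar' \cite{Rotar}, quantified by Mossel, O'Donnell and Oleszkiewicz \cite{MOO}, says that $Q(f;\X)$ and $Q(f;\G)$ are close in law. The theorem of de Jong \cite{deJong} says that $Q(f;\X)$ is nearly Gaussian if, in addition, its fourth cumulant is small. Nourdin, Peccati and Reinert \cite{NPR} developed both statements for vectors of sums.

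Chernozhukov, Chetverikov and Kato \cite{CCK13,CCK17} discovered that Gaussian approximation of linear statistics over hyperrectangles costs only a power of $\log d$ in dimension $d$. Rates close to $n^{-1/2}$ under arbitrary covariance have recently been obtained in that setting \cite{CCKK26,LM,Opt}. Koike \cite{Koike} carried the logarithmic dependence over to de Jong's theorem. His result needs all fourth cumulants to be small. It therefore says nothing about a product of two normalized sums, or about a degenerate $U$-statistic with a fixed kernel.

This paper addresses the other half of the theory, the invariance principle itself. Let $\Q(\X)=(Q(f_j;\X))_{j=1}^d$ have components of unit variance, let $\mc A^{\rm re}(d)$ be the class of hyperrectangles in $\R^d$, and put
\[
\rho:=\sup_{A\in\mc A^{\rm re}(d)}|P(\Q(\X)\in A)-P(\Q(\G)\in A)|,\qquad
\tau:=\max_{j\in[d]}\max_{i\in[N]}\Inf_i(f_j).
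\]
We ask when
\begin{equation}\label{aim}
\rho\le C(\log d)^a\tau^b
\end{equation}
holds with no condition on cumulants, and what the best exponent $b$ is. Our answers are as follows.
\begin{enumerate}[label=(\Roman*)]
\item For \emph{multipartite} sums, in which the variables fall into a bounded number of blocks and no monomial uses a block twice, \eqref{aim} holds for every $b<1/4$. It fails for $b>1/4$ at every order $q\ge2$.
\item The exponent is the product of two optimal exponents. The maxima of $\Q(\X)$ and $\Q(\G)$ agree in law up to a shift of order $\tau^{1/2}$, and the distribution function of $\Q(\G)$ is H\"older continuous of every order below $1/2$. Both statements lose only powers of logarithms.
\item For general sums, \eqref{aim} fails for all $a,b>0$, already at order two. Bounds of this type are restored by a lower bound on the gradients. They also hold for one-sided events when the kernels are nonnegative definite apart from their diagonals.
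\end{enumerate}

There are two obstacles. The first is anti-concentration. Nazarov's inequality \cite{Nazarov} concerns linear forms, while the Carbery--Wright inequality \cite{CW} has exponent $1/q$ and loses a factor $d$ in a union bound. We reduce the problem to one about subsets of a cube of fixed dimension, which we solve by an energy estimate. The second obstacle appears when we condition on all blocks but one. The sums then become linear, but their variances may be tiny and the conditional probabilities may be very small. We therefore need a linear comparison theorem that involves no lower bound on variances. It comes from a new estimate for a Gaussian vector conditioned on a polyhedron of small measure.

Section \ref{sec:main} states the results and compares them with earlier work. Section \ref{sec:poly} proves the estimate for polyhedra, and Section \ref{sec:lind} deduces the linear comparison theorem. Section \ref{sec:anti} treats anti-concentration. The remaining proofs are in Section \ref{sec:proof}.

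\section*{Notation}

We write $[N]=\{1,\dots,N\}$. Inequalities between vectors are coordinatewise, and $y+\eps$ means that $\eps$ is added to each coordinate of $y$. The Euclidean norm of a vector or tensor is $|\cdot|$, and the maximum norm is $\|\cdot\|_{\ell_\infty}$. The standard Gaussian measure on $\R^n$ is $\gamma$, the standard normal density on $\R$ is $\phi$, and Lebesgue measure is $\vol$. We put $\|X\|_p=\E[|X|^p]^{1/p}$ and $\|X\|_{\psi_\alpha}=\inf\{c>0:\E[\exp((|X|/c)^\alpha)]\le2\}$. Unnumbered constants may change from line to line.

Three known inequalities will be used. If the $X_i$ are independent and centered with $\|X_i\|_{\psi_\alpha}\le B$, where $\alpha\in(0,2]$, then by \cite[Lemma 6.2]{Koike}
\begin{equation}\label{mom}
\|Q(f;\X)\|_p\le C_{\alpha,q}B^qp^{q/\alpha}|f|,\qquad p\ge2 .
\end{equation}
If $H$ is a polynomial of degree at most $k$ with values in a Euclidean space, then hypercontractivity \cite[Chapter 5]{Janson} and Minkowski's inequality give $\||H(\G)|\|_p\le p^{k/2}\||H(\G)|\|_2$ for $p\ge2$. If $H$ is real and nonzero and $k\geq1$, then $P(|H(\G)|\le t\|H(\G)\|_2)\le Ckt^{1/k}$ for $t>0$ \cite{CW}.

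\section{Main results}\label{sec:main}

Throughout, $d\ge2$, and $Q_j=Q(f_j;\cdot)$, $j\in[d]$, are homogeneous sums of orders $q_j\le q$ with $\E[Q_j(\X)^2]=1$. We assume that $\max_i\|X_i\|_{\psi_\alpha}\le B$ for some $\alpha\in(0,2]$. Note that $\tau\le1$. We put
\[
L:=\log(ed/\tau).
\]

\begin{definition}
The vector $\Q$ is \emph{$K$-partite} if $[N]$ can be split into $K$ blocks so that every $f_j$ vanishes whenever two of its arguments lie in the same block.
\end{definition}

Decoupled sums of order $q$ are $q$-partite. The bootstrap statistics for lead-lag testing in \cite[Section 2.2]{Koike} are $2$-partite in the multipliers. Our main result is the following.

\begin{theorem}\label{thm:main}
If $\Q$ is $K$-partite, then for every $\eta>0$,
\[
\rho\le C(\log d)^{\frac32+\frac q{2\alpha}+\frac q4}\,\tau^{\frac14-\eta},
\]
where $C$ depends only on $q,K,\alpha,B,\eta$.
\end{theorem}

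It is a consequence of the next two theorems.

\begin{theorem}\label{thm:shift}
There is $C\ge1$, depending only on $q,\alpha,B$, such that for all $y\in\R^d$,
\begin{equation}\label{shift}
P(\Q(\X)\le y)\le P(\Q(\G)\le y+\eps)+\omega,\qquad
P(\Q(\G)\le y)\le P(\Q(\X)\le y+\eps)+\omega,
\end{equation}
where
\begin{enumerate}[label=(\alph*)]
\item $\eps=CK\tau^{1/2}L^{3+q/\alpha}$ and $\omega=CKe^{-2L}$, if $\Q$ is $K$-partite;
\item $\eps=C\tau^{1/6}L^{3+q/\alpha}$ and $\omega=Ce^{-L}$, in general.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:anti}
If $\Q$ is $K$-partite, then for every $\kappa\in(0,1/2)$, $\eps>0$ and $y\in\R^d$,
\[
P(\Q(\G)\le y+\eps)-P(\Q(\G)\le y)\le C(\log d)^{q/4}\eps^\kappa,
\]
where $C$ depends only on $q,K,\kappa$.
\end{theorem}

One example shows that all three exponents are optimal.

\begin{proposition}\label{prop:lower}
Let $q\ge2$ and let the $X_i$ be Rademacher variables. There are $c,C>0$, depending only on $q$, such that for every $n\ge2$ there are a $q$-partite vector of $d=n$ sums of order $q$ with $c/n\le\tau\le C/n$ and a point $y\in\R^d$ satisfying
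\[
P(\Q(\G)\le y)\ge c\tau^{1/4},\qquad P(\Q(\X)\le y+c\tau^{1/2})\le C\tau^{3/2}.
\]
\end{proposition}

\begin{rmk}
(a) By Proposition \ref{prop:lower}, no power of $\log d$ allows an exponent above $1/4$ in Theorem \ref{thm:main}, or above $1/2$ in Theorem \ref{thm:shift}(a). The same is true of exponents above $1/2$ in Theorem \ref{thm:anti}, since they would improve Theorem \ref{thm:main}.

(b) We have not removed the loss $\tau^{-\eta}$, and we do not claim that the powers of the logarithms are optimal.
\end{rmk}

Some restriction on the kernels is necessary. For a kernel $f$ of order two, let $\lambda_{\min}(f)$ be the least eigenvalue of the matrix $[f]=(f(i,k))_{i,k}$.

\begin{proposition}\label{prop:counter}
Let the $X_i$ be Rademacher variables. There is $c>0$ such that for all large $n$ there are $d=\lceil2n^{1/4}\rceil$ sums of order two with $c/n\le\tau\le1/n$, $\min_j\lambda_{\min}(f_j)\ge-1/n$ and $\rho\ge c$.
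\end{proposition}

In this example the faces of the hyperrectangle lie at critical values of the polynomials. The next theorem gives two conditions that prevent such a failure.

\begin{theorem}\label{thm:general}
\begin{enumerate}[label=(\alph*)]
\item For every $\delta\in(0,1]$,
\[
\rho\le C\delta^{-2}L^{3+\frac q\alpha+\frac q2}\tau^b+P\Big(\min_{j\in[d]}|\nabla Q_j(\G)|<\delta\Big).
\]
Here $b=1/6$ in general, with $C=C(q,\alpha,B)$, and $b=1/2$ if $\Q$ is $K$-partite, with $C=C(q,K,\alpha,B)$.
\item There is a universal constant $c_1>0$ such that, if all orders equal two and $\min_j\lambda_{\min}(f_j)\ge-c_1/L$, then
\[
\sup_{y\in\R^d}|P(\Q(\X)\le y)-P(\Q(\G)\le y)|\le C(\alpha,B)L^{\frac52+\frac1\alpha}\tau^{1/12}.
\]
\end{enumerate}
\end{theorem}

\begin{rmk}
The hypothesis of (b) holds if each $[f_j]$ arises by deleting the diagonal of a nonnegative definite matrix whose diagonal entries are at most $c_1/L$. By Proposition \ref{prop:counter}, (b) does not extend to two-sided events. We do not claim that the exponents $1/6$ and $1/12$ are sharp.
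\end{rmk}

\subsection{Comparison with earlier results}

\paragraph{Invariance principles.}
For $d=1$, \cite[Theorem 2.2]{MOO} gives the rate $\tau^{1/(6q+2)}$ for all multilinear polynomials, assuming three moments. Huang, Austern and Orbanz \cite{HAO} show that this is nearly optimal for vector inputs under such weak moment assumptions. For multipartite sums with light-tailed inputs, Theorem \ref{thm:main} gives an exponent that does not depend on $q$, even when $\log d$ is a small power of $1/\tau$. Gaussian chaos approximations for high-dimensional canonical $U$-statistics are studied by Cai and Hu \cite{CH}. Theorem \ref{thm:general} is the part of this paper closest to that subject, and we make no claim that its conditions are weaker than theirs.

\paragraph{Koike's theorem.}
Proposition 6.1 of \cite{Koike} compares smoothed maxima. Up to logarithms, it is effective at scale $\tau^{1/6}$, or at scale $\tau^{1/4}$ when third moments match. Theorem \ref{thm:shift}(b) has the first of these scales, and Theorem \ref{thm:shift}(a) reaches the optimal one. In particular, let $\Q$ be $K$-partite and let $Z$ be any centered Gaussian vector with unit variances. Then Theorem \ref{thm:shift}(a) and Nazarov's inequality for $Z$ give
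\[
\sup_y|P(\Q(\X)\le y)-P(Z\le y)|\le\sup_y|P(\Q(\G)\le y)-P(Z\le y)|+CK\tau^{1/2}L^{7/2+q/\alpha}.
\]
The corresponding influence term in \cite[Theorem 2.1]{Koike} has order $\tau^{1/6}$ when the orders are equal.

\paragraph{Linear statistics.}
For $q=1$ the Kolmogorov bounds that follow from our results are not new; see \cite{CCKK26,LM,Opt}. What we need, and prove in Proposition \ref{prop:linear}, is a comparison with a shift in the thresholds, an exponentially small additive error, and no lower bound on variances.

\subsection{Statistical application: multi-sample degenerate $U$-statistics}

Let $(\xi^k_i)_{i=1}^n$, $k\in[q]$, be independent i.i.d.\ samples with laws $P_1,\dots,P_q$. Let $h_1,\dots,h_d$ be \emph{canonical} kernels, meaning that each integrates to zero in each argument. Put
\[
U_j=n^{-q/2}\sum_{i_1,\dots,i_q=1}^nh_j(\xi^1_{i_1},\dots,\xi^q_{i_q}),\qquad
W_j=\int h_j\,dW^1\cdots dW^q,
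\]
where $W^1,\dots,W^q$ are independent isonormal Gaussian processes on $L^2(P_1),\dots,L^2(P_q)$.

\begin{corollary}\label{cor:U}
Suppose that every $h_j(\xi_1^1,\dots,\xi_1^q)$ has variance one and $\psi_\alpha$-norm at most $B$. Then for every $\eta>0$,
\[
\sup_{A\in\mc A^{\rm re}(d)}|P((U_j)_{j=1}^d\in A)-P((W_j)_{j=1}^d\in A)|\le C(\log d)^{\frac32+\frac q2+\frac1{2\alpha}}n^{-\frac14+\eta},
\]
where $C$ depends only on $q,\alpha,B,\eta$.
\end{corollary}

The kernels may depend on $n$ and may have any rank.

\section{Gaussian measure conditioned on a polyhedron}\label{sec:poly}

\begin{proposition}\label{prop:trace}
Let $D\subset\R^n$ be an intersection of at most $d$ closed half-spaces. Suppose that $\gamma(D)\ge e^{-\ell}$, where $\ell\ge1\vee\log d$. Then the mean $m$ of $\gamma(\cdot\mid D)$ satisfies $|m|^2\le2\ell$, and
\[
\int_D(n-|x|^2)\,d\gamma\le3600\,\ell^2\gamma(D).
\]
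\end{proposition}

\begin{rmk}
Up to normalization, the integral is the total convex influence of $D$, which De, Nadimpalli and Servedio \cite{DNS} bound by $O(\log d)$. The point here is the factor $\gamma(D)$. The use of normal cones goes back to Nazarov \cite{Nazarov}.
\end{rmk}

\begin{proof}
Jensen's inequality gives $e^{|m|^2}\le\gamma(D)^{-1}\int e^{\langle m,x\rangle}d\gamma=\gamma(D)^{-1}e^{|m|^2/2}$, so $|m|^2\le2\ell$.

Put $D_s=m+s(D-m)$ for $s>0$. Convexity gives $(1-t)D_s+tD_{s'}=D_{(1-t)s+ts'}$ for $t\in[0,1]$, so $\log\gamma(D_s)$ is concave in $s$ \cite{Prekopa}. By a change of variables, the derivative of $\gamma(D_s)$ at $s=1$ is
\[
\int_D(n-\langle x,x-m\rangle)\,d\gamma=\int_D(n-|x|^2)\,d\gamma+|m|^2\gamma(D).
\]
With $\theta=1/(200\ell)$, concavity therefore yields
\[
\frac1{\gamma(D)}\int_D(n-|x|^2)\,d\gamma\le\frac2\theta\log\frac1{\gamma(D_{1-\theta/2})}.
\]
It remains to prove that $\gamma(D_{1-\theta/2})\ge e^{-9\ell}$.

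Call $x$ \emph{regular} if, for every $k\ge1$, its projection onto the span of any $k$ linearly independent normals of the half-spaces has norm at most $5\sqrt{k\ell}$. Since $P(\chi^2_k>t)\le2^{k/2}e^{-t/4}$, the irregular points have measure at most $\sum_{k\ge1}d^k2^{k/2}e^{-25k\ell/4}\le e^{-\ell}/4$.

Let $\pi$ be the nearest point map onto $D_{1-\theta}$, and put $z(x)=x-\pi(x)$. Let $k(x)$ be the codimension of the face whose relative interior contains $\pi(x)$. Then $z(x)$ lies in the span of $k(x)$ linearly independent normals. Denote by $A_k$ the set of regular $x\in D$ with $k(x)=k$.

Take $x\in A_k$ with $z=z(x)\ne0$, and put $e=z/|z|$. Regularity gives $|\langle e,x\rangle|\le5\sqrt{k\ell}$. The point $x-\theta(x-m)$ belongs to $D_{1-\theta}$, so $\langle e,x-\theta(x-m)-\pi(x)\rangle\le0$. Hence
\[
|z|\le\theta\langle e,x-m\rangle\le7\theta\sqrt{k\ell},\qquad|\langle x,z\rangle|\le35\theta k\ell .
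\]
For $t\in\{1/2,2\}$, define $T_t(x)=\pi(x)+tz(x)$. The last display shows that
\[
\tfrac12(|T_t(x)|^2-|x|^2)\le36\theta k\ell=0.18k\qquad\text{on }A_k.
\]
The map $T_t$ is injective, because $\pi\circ T_t=\pi$. On the points that project into the relative interior of a given face of codimension $k$, it agrees with an affine map of determinant $t^k$. Consequently $\gamma(T_tA_k)\ge t^ke^{-0.18k}\gamma(A_k)$.

Taking $t=2$ gives $\gamma(A_k)\le e^{-k/2}$. Thus the sets $A_k$ with $k>2\ell+5$ have total measure at most $e^{-\ell}/4$, and those with $k\le2\ell+5$ have total measure at least $e^{-\ell}/2$. Now take $t=1/2$. For $x\in D$ we have $T_{1/2}(x)=(\pi(x)+x)/2\in D_{1-\theta/2}$. Therefore
\[
\gamma(D_{1-\theta/2})\ge\sum_{k\le2\ell+5}e^{-k}\gamma(A_k)\ge\tfrac12e^{-3\ell-5}\ge e^{-9\ell}.\qedhere
\]
\end{proof}

In the next two lemmas, $w:\R^n\to(0,1]$, $\bar w=\int w\,d\gamma$, and the probability measure $w\,d\gamma/\bar w$ has mean $m$ and coordinate variances $s_i^2$. We put
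\[
\mc D_i(w)=\bar w\{m_i^2+3(1-s_i^2)\}.
\]

\begin{lemma}\label{lem:mix}
Suppose that $w$ is an average, with respect to a probability measure, of indicators of intersections of at most $d$ half-spaces. Then $\sum_{i=1}^n\mc D_i(w)\le C\ell^2(\bar w+e^{-\ell})$ for all $\ell\ge1\vee\log d$, with $C$ universal.
\end{lemma}

\begin{proof}
The sum equals
\[
\frac4{\bar w}\Big|\int xw\,d\gamma\Big|^2+3\int(n-|x|^2)w\,d\gamma ,
\]
which is a convex function of $w$. So it suffices to bound this expression for the indicator of a polyhedron of measure $p>0$. Proposition \ref{prop:trace} gives the bound $Cp(\ell\vee\log(1/p))^2\le C'\ell^2(p+e^{-\ell})$.
\end{proof}

\begin{lemma}\label{lem:one}
Suppose that $w$ is smooth and log-concave, and that the first two derivatives of $\log w$ are bounded. Let $g_i(v)$ be the $\gamma$-average of $w$ with the $i$th coordinate fixed at $v$. Then $\mc D_i(w)\ge0$ for every $i$. If $\partial_i^2\log w\ge-1$, then
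\[
\int|g_i''(v)|\phi(v)\,dv\le\mc D_i(w).
\]
\end{lemma}

\begin{proof}
By Pr\'ekopa's theorem \cite{Prekopa}, $h=-g_i'/g_i$ is nondecreasing. Let $V$ have density $g_i\phi/\bar w$. Integration by parts gives $\E[h(V)]=-m_i$ and $\Cov(V,h(V))=1-s_i^2$. The covariance is nonnegative, which proves the first claim.

Suppose now that $\partial_i^2\log w\ge-1$. Then $g_i(v)e^{v^2/2}$ is an average of log-convex functions, hence log-convex, and so $0\le h'\le1$. It follows that $\Var h(V)\le\Cov(V,h(V))=1-s_i^2$. Since $g_i''=(h^2-h')g_i\le h^2g_i$, we have $|g_i''|\le2h^2g_i-g_i''$. Also $\int g_i''\phi=\int(v^2-1)g_i\phi=\bar w(m_i^2+s_i^2-1)$. Hence
\[
\int|g_i''|\phi\le\bar w\{2(m_i^2+1-s_i^2)-(m_i^2+s_i^2-1)\}=\mc D_i(w).\qedhere
\]
\end{proof}

\section{Lindeberg method with Gaussian multipliers}\label{sec:lind}

\begin{proposition}\label{prop:linear}
Let $(\xi_i)_{i=1}^n$ and $(\zeta_i)_{i=1}^n$ be two sequences of independent centered random vectors in $\R^d$ with finite third moments, such that $\Cov\xi_i=\Cov\zeta_i$ for all $i$. For $\beta>0$, put
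\[
\Lambda=\sum_{i=1}^n\sum_{\chi\in\{\xi_i,\zeta_i\}}\frac{\E[\|\chi\|_{\ell_\infty}^3]}{\beta^3},\qquad
\Lambda_*=\sum_{i=1}^n\sum_{\chi\in\{\xi_i,\zeta_i\}}\frac{\E[\|\chi\|_{\ell_\infty}^3;\|\chi\|_{\ell_\infty}>\beta]}{\beta^3}.
\]
There is a universal constant $C$ such that, for all $\ell\ge\log(3d)$ and $y\in\R^d$,
\[
P\Big(\sum_i\xi_i\le y\Big)\le P\Big(\sum_i\zeta_i\le y+C\beta\ell^3\Big)+C\{(1+\Lambda)e^{-\ell}+\Lambda_*\}.
\]
\end{proposition}

We replace the summands at random, as Deng and Zhang \cite{DZ} and Koike \cite{Koike} do. Here both sums are compared with a third one that is conditionally Gaussian, so that Section \ref{sec:poly} applies.

\begin{proof}
\emph{Step 1: the test function.} Put $\lambda=1/(2\beta)$. For $u\in\R$ and $x\in\R^d$, define
\[
\sigma_j=e^{\lambda(x_j-y_j-u)},\qquad S=\sum_{j=1}^d\sigma_j,\qquad\psi_u(x)=\frac1{1+S},\qquad w_j(x)=\frac{\sigma_j}{(1+S)^2}.
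\]
Then $\partial_j\psi_u=-\lambda w_j$ and $\partial_u\psi_u=\lambda\sum_jw_j$. Each $w_j$ is log-concave. For the derivative $\partial_a$ in a direction $a\in\R^d$, direct differentiation gives
\begin{equation}\label{deriv}
\partial_a^2\log w_j\ge-2\lambda^2\|a\|_{\ell_\infty}^2,\qquad|\partial_a^3\psi_u|\le13\lambda^3\|a\|_{\ell_\infty}^3 .
\end{equation}
Moreover,
\[
w_j=\int_0^\infty\big(r\sigma_je^{-r\sigma_j}\big)\prod_{k\ne j}e^{-r\sigma_k}\;e^{-r}dr .
\]
The factor in parentheses is a unimodal function of $x_j$, and the $k$th factor of the product is a monotone function of $x_k$. All factors take values in $[0,1]$. Writing each as the average of the indicators of its level sets, we see that $w_j$ is an average of indicators of intersections of at most $d+1$ half-spaces. This property is preserved under composition with an affine map.

\emph{Step 2: the interpolation.} Let $a_i$ have the law of $\xi_i$ with probability $1/2$ and the law of $\zeta_i$ otherwise. Let $N_i$ be standard normal and let $b_i$ be Bernoulli with mean $t\in[0,1]$. Take all these variables and the $\xi_i$ to be independent. Put
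\[
V_i=b_iN_ia_i+(1-b_i)\xi_i,\qquad\Psi(t,u)=\E\Big[\psi_u\Big(\sum_iV_i\Big)\Big].
\]
Define the random function
\[
H_i(x)=\E\Big[\psi_u\Big(x+\sum_{l\ne i}V_l\Big)\Bigm|(b_l,a_l,\xi_l)_{l\ne i}\Big].
\]
Then $\partial_t\Psi=\sum_i\E[H_i(N_ia_i)-H_i(\xi_i)]$. The vectors $N_ia_i$ and $\xi_i$ have the same mean and covariance. So the Taylor terms of order at most two at $x=0$ cancel, and the $i$th summand equals
\[
\E\int_0^{N_i}\frac{(N_i-v)^2}2(\partial_{a_i}^3H_i)(va_i)\,dv-\E\int_0^1\frac{(1-v)^2}2(\partial_{\xi_i}^3H_i)(v\xi_i)\,dv .
\]
We have $\E[(N_i-|v|)_+^2]\le C\phi(v)$ and $1_{[0,1]}\le C\phi$. Also, the law of $\xi_i$ is at most twice the law of $a_i$. Therefore
\begin{equation}\label{Ri}
|\partial_t\Psi|\le C\sum_i\E[R_i],\qquad R_i:=\int|(\partial_{a_i}^3H_i)(va_i)|\phi(v)\,dv .
\end{equation}
By \eqref{deriv}, this gives $|\partial_t\Psi|\le C\Lambda$. For the same reason, the events $\{\|a_i\|_{\ell_\infty}>\beta\}$ contribute at most $C\Lambda_*$ to \eqref{Ri}.

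\emph{Step 3: the main term.} Put $I=\{i:b_i=1\}$. Since $(R_i,a_i)$ is independent of $b_i$,
\[
\sum_i\E[R_i;\|a_i\|_{\ell_\infty}\le\beta]=\frac1t\,\E\Big[\sum_{i\in I:\ \|a_i\|_{\ell_\infty}\le\beta}R_i\Big].
\]
Condition on all the $b_l,a_l,\xi_l$, and define functions on $\R^I$ by
\[
\tilde w_j(z)=w_j\Big(\sum_{l\in I}z_la_l+\sum_{l\notin I}\xi_l\Big).
\]
For $i\in I$, let $g_{ij}(v)$ be the Gaussian average of $\tilde w_j$ with $z_i=v$. Then $(\partial_{a_i}^3H_i)(va_i)=-\lambda\sum_ja_{ij}g_{ij}''(v)$. If $\|a_i\|_{\ell_\infty}\le\beta$, then \eqref{deriv} and Lemma \ref{lem:one} give $R_i\le\lambda\beta\sum_j\mc D_i(\tilde w_j)$. All the $\mc D_i(\tilde w_j)$ are nonnegative, so Lemma \ref{lem:mix} yields
\[
\sum_{i\in I:\ \|a_i\|_{\ell_\infty}\le\beta}R_i\le C\lambda\beta\ell^2\sum_{j=1}^d\Big(\int\tilde w_j\,d\gamma+e^{-\ell}\Big).
\]
The expectation of $\lambda\sum_j\int\tilde w_j\,d\gamma$ is $\partial_u\Psi$. We conclude that
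\begin{equation}\label{pde}
|\partial_t\Psi|\le\frac{C_1\beta\ell^2}t\,\partial_u\Psi+\frac{Cd\ell^2e^{-\ell}}t+C\Lambda_* .
\end{equation}

\emph{Step 4: moving the threshold.} On $[0,e^{-\ell}]$ we use $|\partial_t\Psi|\le C\Lambda$. On $[e^{-\ell},1]$ we integrate \eqref{pde} along the curves $u(t)=\text{const}\pm C_1\beta\ell^2\log t$. With $\omega=C\{(d\ell^3+\Lambda)e^{-\ell}+\Lambda_*\}$, this gives
\[
\Psi(0,u)\le\Psi(1,u+C_1\beta\ell^3)+\omega,\qquad\Psi(1,u)\le\Psi(0,u+C_1\beta\ell^3)+\omega
\]
for all $u$. The same bounds hold when $\zeta_i$ replaces $\xi_i$ in $V_i$, and $\Psi(1,u)$ is then unchanged. Hence
\[
\E\Big[\psi_u\Big(\sum_i\xi_i\Big)\Big]\le\E\Big[\psi_{u+2C_1\beta\ell^3}\Big(\sum_i\zeta_i\Big)\Big]+2\omega .
\]
Now $\psi_{2\beta\ell}(x)\ge1-de^{-\ell}$ if $x\le y$, and $\psi_u(x)\le e^{-\ell}$ unless $x\le y+u+2\beta\ell$. This proves the claim with the extra error $Cd\ell^3e^{-\ell}$. Replacing $\ell$ by $3\ell$ absorbs that error.
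\end{proof}

\section{Anti-concentration}\label{sec:anti}

\subsection{Subsets of a cube}

For $\theta\in\R^K$ and $T\subset[K]$, write $\theta_T=\prod_{k\in T}\theta_k$, with $\theta_\emptyset=1$. A \emph{box} is a product of nondegenerate bounded intervals. The first lemma is an instance of the classical energy method, and it is the source of the exponent $1/2$.

\begin{lemma}\label{lem:energy}
Let $a\in(1/2,1)$. Let $\mu$ be a probability measure on $[0,1]^K$ with a bounded density, such that $\mu(R)\le2\vol(R)^a$ for every box $R$. There is $c=c(a,K)>0$ such that, for either sign $s\in\{-1,1\}$,
\[
\mu\otimes\mu\Big\{(x,x'):s\,(x'-x)_{[K]}>0,\ \min_k|x_k'-x_k|\ge c\Big\}\ge c .
\]
\end{lemma}

\begin{proof}
Fix $r\in(1/2,a)$ and put $g(t)=|t|^{-r}e^{-|t|}$. We have
\[
\int_0^\infty g(t)e^{-i\omega t}dt=\Gamma(1-r)(1+i\omega)^{r-1}.
\]
The argument of this number is at most $(1-r)\pi/2<\pi/4$ in absolute value. Hence the Fourier transforms satisfy $\hat g>0$ and $|\widehat{g\sgn}|\le\varrho\,\hat g$, where $\varrho=\tan((1-r)\pi/2)<1$.

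Write $\theta=x'-x$, and let $\nu$ be the measure $\prod_kg(\theta_k)\,d\mu(x)d\mu(x')$. It is finite because $g$ is integrable and $\mu$ has a bounded density. Its total mass $I$ is at least $e^{-K}$. Parseval's identity gives $|\int\sgn(\theta_{[K]})\,d\nu|\le\varrho I$. Therefore
\[
\nu\{s\theta_{[K]}>0\}\ge c':=(1-\varrho)e^{-K}/2 .
\]
By the assumption on $\mu$, the set where $2^{-n_k-1}<|\theta_k|\le2^{-n_k}$ for all $k$ has $\nu$-measure at most $C2^{-(a-r)\sum_kn_k}$. Summing over $n_1,\dots,n_K\ge0$, we find $c''>0$ such that $\nu\{\min_k|\theta_k|<c''\}\le c'/2$. Outside this set, the density of $\nu$ with respect to $\mu\otimes\mu$ is at most $(c'')^{-rK}$. The claim follows.
\end{proof}

\begin{lemma}\label{lem:cube}
Let $E\subset[0,1]^K$ be a Borel set and let $A,\eps>0$. For nonempty $T\subset[K]$, let $u_T:E\to[0,\infty)$ and $s_T:E\to\{-1,1\}$ be Borel functions, and put $u_\emptyset\equiv\eps$. Suppose that for all distinct $x,x'\in E$, with $\theta=x'-x$ and $S=\{k:\theta_k\ne0\}$,
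\begin{equation}\label{cube}
s_S(x)u_S(x)\theta_S\le A\sum_{T\subsetneq S}u_T(x)|\theta_T| .
\end{equation}
Then for every $\kappa\in(0,1/2)$, $\lambda>0$ and nonempty $S\subset[K]$,
\[
\vol\{x\in E:u_S(x)\ge\lambda\}\le C(\eps/\lambda)^\kappa,
\]
where $C$ depends only on $K,A,\kappa$.
\end{lemma}

\begin{proof}
We use induction on $\#S$. Condition \eqref{cube} passes to subsets of $E$, and to sections obtained by fixing coordinates. By Fubini's theorem we may therefore assume that $S=[K]$. We may also assume that $u_S\ge\lambda$ on $E$, that $s_S$ is a constant $s$ on $E$, and that $\vol(E)>0$.

Put $a=1-\kappa$. Choose a box $R\subset[0,1]^K$ for which $\vol(E\cap R)/\vol(R)^a$ is at least half of its supremum over such boxes. Let $r_1,\dots,r_K$ be its side lengths. Rescale $R$ to the unit cube, and let $E'$ be the image of $E\cap R$. Then \eqref{cube} holds on $E'$ for the functions $u_T'=r_Tu_T$. Moreover,
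\begin{equation}\label{rescale}
u_S'\ge\lambda':=\lambda\vol(R),\qquad\vol(E')\ge\tfrac12\vol(E)\vol(R)^{-\kappa}.
\end{equation}
By the choice of $R$, the uniform distribution $\mu$ on $E'$ satisfies the hypothesis of Lemma \ref{lem:energy}. So for $x$ in a set of $\mu$-measure at least $c$, there is $x'\in E'$ with $s(x'-x)_S\ge c^K$. For such $x$, condition \eqref{cube} gives
\[
\max_{T\subsetneq S}u_T'(x)\ge c'\lambda',\qquad c':=c^K/(2^KA).
\]
Thus either $\eps\ge c'\lambda'$, or some nonempty $T\subsetneq S$ satisfies $\vol\{x\in E':u_T'(x)\ge c'\lambda'\}\ge2^{-K}c\vol(E')$. In the first case trivially, and in the second by the induction hypothesis, we obtain $\vol(E')\le C(\eps/\lambda')^\kappa$. When this is combined with \eqref{rescale}, the powers of $\vol(R)$ cancel and the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:anti}}

For the rest of this section, fix $y\in\R^d$ and $\eps\in(0,1]$, and put
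\[
\ell=\log(ed/\eps),\qquad M(x)=\max_j(Q_j(x)-y_j),\qquad\mc L=\{-\eps<M(\G)\le0\}.
\]
After a shift of $y$, our task is to bound $P(\mc L)$. Let $J$ be the least index attaining $M(\G)$, and let $\G'$ be an independent copy of $\G$. We average over rotations of the pair $(\G,\G')$, a device used by Kane \cite{Kane} for a single polynomial.

\emph{Step 1: expansion.} For $\emptyset\ne T\subset[K]$, let $\nabla_TQ_j$ be the tensor of mixed partial derivatives with one index in each block of $T$. It depends only on the blocks outside $T$. Put $u_T=|\nabla_TQ_J(\G)|$. When $\#T=q_J$, the entries of $\nabla_TQ_J$ are coefficients of monomials, so $\sum_{\#T=q_J}u_T^2=1$. In particular,
\begin{equation}\label{top}
\max_{1\le\#T\le q}u_T\ge K^{-q/2}.
\end{equation}
For $U\subset T$, let $Y_{T,U}$ be the contraction of $\nabla_TQ_J(\G)$ with $\G$ in the blocks of $U$ and with $\G'$ in the blocks of $T\setminus U$.

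For $\theta\in\R^K$, rotate the $k$th block of $(\G,\G')$ through the angle $\theta_k$, and call the result $(\G^\theta,\G'^\theta)$. This group action preserves the law of the pair. On block $k$ we have $\G^\theta-\G=\sin\theta_k\,(\G'-\tan(\theta_k/2)\G)$. Since $Q_J$ is affine in each block,
\begin{equation}\label{expand}
Q_J(\G^\theta)-Q_J(\G)=\sum_{T\ne\emptyset}\ \prod_{k\in T}\sin\theta_k\ \sum_{U\subset T}Y_{T,U}\prod_{k\in U}\Big(-\tan\frac{\theta_k}2\Big).
\end{equation}

\emph{Step 2: a good event.} Fix $j,T,U$, and condition on the blocks outside $T$. Contracting $\nabla_TQ_j(\G)$ with $\G$ in the blocks of $U$ gives a tensor-valued Gaussian polynomial of degree $\#U$ with $L^2$-norm $|\nabla_TQ_j(\G)|$. We apply hypercontractivity with $p=2\ell$ and take a union bound over $j,T,U$. Outside an event $\mc N\in\sigma(\G)$ with $P(\mc N)\le C\eps$, we obtain
\[
\E[Y_{T,U}^2\mid\G]\le C\ell^{\#U}u_T^2\qquad\text{for all }U\subset T.
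\]
Given $\G$, the variable $Y_{T,\emptyset}$ is a Gaussian polynomial of degree at most $q$ with $L^2$-norm $u_T$. Let $\mc E$ be the event that $\mc L$ occurs and
\[
|Y_{T,\emptyset}|\ge c_0u_T,\qquad|Y_{T,U}|\le C_0\ell^{\#U/2}u_T\qquad\text{for all }T\ne\emptyset,\ U\subset T.
\]
By the inequalities of Carbery--Wright and Chebyshev, we can choose $c_0,C_0$, depending only on $q,K$, so that $P(\mc E\mid\G)\ge1/2$ on $\mc L\setminus\mc N$. Hence $P(\mc L)\le2P(\mc E)+C\eps$.

\emph{Step 3: application of Lemma \ref{lem:cube}.} Let $s_T$ be the sign of $Y_{T,\emptyset}$, taken to be $1$ at zero. Put $h=c/\sqrt\ell$, with $c=c(q,K)$ small. On $\mc E$, if $\|\theta\|_{\ell_\infty}\le h$, the inner sum in \eqref{expand} differs from $Y_{T,\emptyset}$ by at most $c_0u_T/2$. Suppose also that $M(\G^\theta)\le0$. Then the left side of \eqref{expand} is less than $\eps$. Let $S$ be the support of $\theta$, assumed nonempty. Only the terms with $T\subset S$ are nonzero, and isolating the term $T=S$ gives
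\begin{equation}\label{local}
s_Su_S\theta_S\le A\Big(\eps+\sum_{\emptyset\ne T\subsetneq S}u_T|\theta_T|\Big),\qquad A=A(q,K).
\end{equation}
(This is trivial if $s_S\theta_S\le0$.)

Now fix $(\G,\G')$, and let $E$ be the set of $x\in[0,1]^K$ for which the pair $(\G^{hx},\G'^{hx})$ belongs to $\mc E$. To $x\in E$ attach the values of $h^{\#T}u_T$ and $s_T$ computed at that pair. For $x,x'\in E$, inequality \eqref{local} applies to the pair at $x$ with $\theta=h(x'-x)$. So \eqref{cube} holds. By \eqref{top} and Lemma \ref{lem:cube}, for any $\kappa'\in(\kappa,1/2)$,
\[
\vol(E)\le C(\eps h^{-q})^{\kappa'}\le C\eps^{\kappa'}\ell^{q/4}\le C\eps^\kappa(\log d)^{q/4}.
\]
Rotation invariance gives $P(\mc E)=\E[\vol(E)]$, which proves the theorem for $\eps\le1$. For $\eps>1$ it is trivial.\qed

\subsection{Sums that are not multipartite}

In this subsection $\theta$ is real and $\G^\theta=\G\cos\theta+\G'\sin\theta$. For $r,R>0$,
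\begin{equation}\label{porous}
P\big(M(\G)\le0\text{ and }M(\G^\theta)>0\text{ for all }\theta\in[r,R]\big)\le r/R .
\end{equation}
To see this, call $t\in[0,R]$ marked if the event occurs for the pair $(\G,\G')$ rotated through $t$. Any two marked points differ by less than $r$, and each $t$ is marked with the same probability.

\begin{lemma}\label{lem:general}
\begin{enumerate}[label=(\alph*)]
\item For $\delta\in(0,1]$, we have $P(\mc L,\ |\nabla Q_J(\G)|\ge\delta)\le C_q\,\eps\ell^{q/2}\delta^{-2}$.
\item There are universal constants $c_1,C>0$ such that, if all orders equal two and $\min_j\lambda_{\min}(f_j)\ge-c_1/\ell$, then $P(\mc L)\le C\ell\sqrt\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $\theta\mapsto Q_j(\G^\theta)$ is a trigonometric polynomial of degree at most $q$. Its second derivative is bounded by a constant times its largest absolute value at $2q+1$ equally spaced points. By hypercontractivity, these second derivatives are all bounded by $C\ell^{q/2}$ outside an event of probability $C\eps$.

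Given $\G$ with $|\nabla Q_J(\G)|\ge\delta$, we have $\langle\nabla Q_J(\G),\G'\rangle\ge\delta$ with probability at least $1/7$. When both bounds hold,
\[
Q_J(\G^\theta)-Q_J(\G)\ge\delta\theta/2\ge\eps\qquad\text{for }2\eps/\delta\le\theta\le\delta/(C\ell^{q/2}).
\]
On $\mc L$ this implies $M(\G^\theta)>0$. Now apply \eqref{porous}.

(b) Hypercontractivity gives $\E[Q_j(\G')_+]=\E[|Q_j(\G')|]/2\ge c$. By the Paley--Zygmund inequality, there are universal $c_1\in(0,1)$ and $p_0>0$ such that $P(Q_j(\G')\ge6c_1)\ge2p_0$.

Put $F_j=[f_j]$, $t=\ell/c_1$ and $\delta=c_1/\sqrt\ell$. For $a\ge-1$ and a standard normal variable $g$,
\[
\E\big[e^{a(g^2-1)-3a^2g^2}\big]=e^{-a}(1-2a+6a^2)^{-1/2}\le1 .
\]
The matrix $tF_j$ has trace zero and eigenvalues at least $-1$. Diagonalizing it gives $\E[\exp(tQ_j(\G)-3t^2|F_j\G|^2)]\le1$. So outside an event of probability $de^{-2\ell}\le\eps$, we have $Q_j(\G)\le3t|F_j\G|^2+2c_1$ for all $j$. If in addition $|\nabla Q_J(\G)|=2|F_J\G|<\delta$, then $Q_J(\G)\le3c_1$.

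Given such a $\G$, symmetry of $\G'$ shows that, with probability at least $p_0$, both $Q_J(\G')\ge6c_1$ and $\langle F_J\G,\G'\rangle\ge0$. In that case, for $\theta\in[0,1]$,
\[
Q_J(\G^\theta)-Q_J(\G)=\langle F_J\G,\G'\rangle\sin2\theta+(Q_J(\G')-Q_J(\G))\sin^2\theta\ge c_1\theta^2 .
\]
By \eqref{porous} with $r=\sqrt{\eps/c_1}$ and $R=1$, we get $P(\mc L,\ |\nabla Q_J(\G)|<\delta)\le C\sqrt\eps$. Part (a) bounds the remaining probability by $C\eps\ell^2$. Finally, $\min\{1,\eps\ell^2\}\le\ell\sqrt\eps$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:shift}}

(a) The argument uses only that the variances are at most one and the influences are at most $\tau$. We replace the blocks of $\X$ by those of $\G$ one at a time. Consider one block, and condition on the others, each of which is taken from $\X$ or from $\G$. For $i$ in this block, the vector $\partial_i\Q$ is then fixed. So the two vectors to be compared are the same constant plus $\sum_i\xi_i$ and $\sum_i\zeta_i$, where $\xi_i=X_i\partial_i\Q$ and $\zeta_i=G_i\partial_i\Q$.

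Unconditionally, $\xi_{ij}$ and $\zeta_{ij}$ are homogeneous sums whose kernels have squared norm $q_j\Inf_i(f_j)$. Put $p=3L\ge3$. By \eqref{mom}, their $L^p$-norms are at most $C_1p^{q/\alpha}\Inf_i(f_j)^{1/2}$. Take $\beta=eC_1p^{q/\alpha}\tau^{1/2}$. Then for $r\in\{3,p\}$,
\[
\E[(|\xi_{ij}|/\beta)^r]\le e^{-r}(\Inf_i(f_j)/\tau)^{r/2}\le e^{-r}\Inf_i(f_j)/\tau,
\]
and the same holds for $\zeta_{ij}$. Since $\sum_i\Inf_i(f_j)\le1$, the conditional quantities in Proposition \ref{prop:linear} satisfy $\E[\Lambda]\le2d/\tau$ and $\E[\Lambda_*]\le2e^{-3L}d/\tau$.

Apply that proposition with $\ell=3L$, in either direction, and take expectations. Each block costs a shift $C\tau^{1/2}L^{3+q/\alpha}$ and an additive error $Ce^{-2L}$. Summing over the $K$ blocks proves (a).

(b) Assign the indices independently and uniformly to $K=\lceil\tau^{-1/3}\rceil$ blocks. Let $R_j$ be the sum of the monomials of $Q_j$ that use some block twice. For fixed $j$ and $i\ne l$, let $v_{il}$ be the sum of the squared coefficients of the monomials containing $x_ix_l$. Then $\sum_{l\neq i}v_{il}\le C_2\tau$ and $\sum_{l<i}v_{il}\le q^2$, the second sum being over all pairs. The variance of $R_j$ is at most $\sum_iY_i$, where
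\[
Y_i=\sum_{l:\,l<i}v_{il}1_{\{l\text{ and }i\text{ are in the same block}\}}\in[0,C_2\tau].
\]
Given the earlier assignments, $Y_i$ has mean $K^{-1}\sum_{l:\,l<i}v_{il}$. Using $e^x\le1+2x$ on $[0,1]$, we obtain
\[
\E\Big[\exp\Big(\sum_iY_i/(C_2\tau)\Big)\Big]\le\exp\big(2q^2/(KC_2\tau)\big).
\]
Thus $\sum_iY_i\le2q^2/K+C_2\tau L$ except with probability $e^{-L}<1/d$. So there is an assignment for which every $R_j$ has variance at most $C\tau^{1/3}L$.

By \eqref{mom} with $p=2L$, we have $\max_j|R_j|\le C\tau^{1/6}L^{1/2+q/\alpha}$ except with probability $e^{-L}$, under both $\X$ and $\G$. Apply (a) to the $K$-partite vector $(Q_j-R_j)_j$. Since $K\tau^{1/2}\le2\tau^{1/6}$ and $K\le2e^L$, this proves (b).\qed

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:general}}

By \eqref{shift},
\begin{equation}\label{combine}
\sup_y|P(\Q(\X)\le y)-P(\Q(\G)\le y)|\le\sup_y\{P(\Q(\G)\le y+\eps)-P(\Q(\G)\le y)\}+\omega .
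\end{equation}
Hyperrectangles are handled by applying \eqref{combine} to the vector $(\Q,-\Q)$ and letting some thresholds tend to infinity.

For Theorem \ref{thm:main}, use Theorem \ref{thm:shift}(a) and Theorem \ref{thm:anti}. They give
\[
\rho\le C(\log d)^{q/4}\big(\tau^{1/2}L^{3+q/\alpha}\big)^\kappa+C\tau .
\]
Since $L\le C(\log d)\log(e/\tau)$, the claim follows on taking $\kappa$ close to $1/2$.

For Theorem \ref{thm:general}, we may assume that the shift $\eps$ from Theorem \ref{thm:shift} is at most one. It is at least $\tau$, so $\log(ed/\eps)\le L$. The two assertions now follow from \eqref{combine} and the two parts of Lemma \ref{lem:general}.\qed

\subsection{Proof of Corollary \ref{cor:U}}

Take conditional expectations of the kernels with respect to products of finite partitions of the sample spaces. This preserves canonicity, does not increase $\psi_\alpha$-norms by more than a constant factor, and approximates each $h_j$ in $L^2$ as closely as we wish. The corresponding $U_j$ and $W_j$ then converge in $L^2$. A uniform bound on the difference of distribution functions passes to weak limits. After renormalizing, we may therefore assume that
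\[
h_j(x^1,\dots,x^q)=H_j[e^1(x^1),\dots,e^q(x^q)],
\]
where $H_j$ is a multilinear form and $e^k$ is a finite vector of centered orthonormal functions in $L^2(P_k)$.

Put $S^k=n^{-1/2}\sum_ie^k(\xi_i^k)$ and $\Gamma^k=n^{-1/2}\sum_i\Gamma_i^k$, where the $\Gamma_i^k$ are independent standard Gaussian vectors. Then $U_j=H_j[S^1,\dots,S^q]$, and $(W_j)_j$ has the law of $(H_j[\Gamma^1,\dots,\Gamma^q])_j$. Theorem \ref{thm:anti} applies to the latter vector.

Replace $S^k$ by $\Gamma^k$ for one $k$ at a time, using Proposition \ref{prop:linear} conditionally on the other arguments. The summands are $n^{-1/2}H_j$ with $e^k(\xi_i^k)$ or $\Gamma_i^k$ in the $k$th slot. For a fixed vector $v$ and $p\ge2$, symmetrization and Khintchine's inequality give
\[
\|\langle v,S^k\rangle\|_p\le C\sqrt p\,\|\langle v,e^k(\xi_1^k)\rangle\|_p .
\]
The same bound holds for $\Gamma^k$ and $\Gamma^k_i$, since $|v|=\|\langle v,e^k(\xi_1^k)\rangle\|_2$. Applying it in each slot shows that the summands have $L^p$-norm at most $Cn^{-1/2}p^{q/2+1/\alpha}$.

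As in the proof of Theorem \ref{thm:shift}(a), we obtain \eqref{shift} with $\eps=Cn^{-1/2}(\log(edn))^{3+q/2+1/\alpha}$ and $\omega=C/n$. We finish as in the proof of Theorem \ref{thm:main}.\qed

\subsection{Proof of Proposition \ref{prop:lower}}

Let $a=(a_1,a_2)$ consist of two normalized sums over disjoint sets of $n$ variables in block 1. Define $b$ in the same way in block 2. Let $z$ be the product over $k=3,\dots,q$ of a normalized sum of $n$ variables in block $k$, with $z=1$ if $q=2$. Let $\xi$ be the product of $q$ further variables, one from each block. With $\sigma=n^{-1/2}$ and $e_j=(\cos(\pi j/n),\sin(\pi j/n))$, put
\[
Q_j=(1+\sigma^2)^{-1/2}\{\langle e_j,a\rangle\langle e_j,b\rangle z+\sigma\xi\},\qquad j\in[n].
\]
These sums have unit variance, and $\tau$ is of order $1/n$. Let $m=\max_j\langle e_j,a\rangle\langle e_j,b\rangle z$. We use the identity
\[
2\langle e_j,a\rangle\langle e_j,b\rangle=\langle a,b\rangle+|a||b|\cos(2\pi j/n-\arg a-\arg b).
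\]

Since $\cos(\pi/n)\ge1-\pi^2/(2n^2)$, the identity gives $m\ge-3|a||b||z|/n^2$. For Rademacher inputs $\xi\ge-1$, so Markov's inequality yields
\[
P(m+\sigma\xi\le-3\sigma/2)\le P(m\le-\sigma/2)\le12n^{-3/2}.
\]

For Gaussian inputs, consider the event that $|a|,|b|\le1$, $0<z\le1$, $\xi\le-3$, and the angle between $a$ and $-b$ is at most $\sqrt\sigma$. It has probability at least $c\sqrt\sigma$. On this event $m\le(1-\cos\sqrt\sigma)/2\le\sigma$, and hence $m+\sigma\xi\le-2\sigma$. The claim follows with all coordinates of $y$ equal to $-2\sigma(1+\sigma^2)^{-1/2}$.\qed

\subsection{Proof of Proposition \ref{prop:counter}}

Split $2n$ variables into two groups of size $n$. For $k=1,2$, put $S_k=n^{-1/2}\sum x_i$ and $V_k=n^{-1}\sum x_i^2$, summing over the $k$th group. With $t_j=\pi j/d$, define
\[
\tilde Q_j=(S_1\cos t_j+S_2\sin t_j)^2-V_1\cos^2t_j-V_2\sin^2t_j .
\]
The matrix of this quadratic form is $vv^\top-\operatorname{diag}(v_i^2)$ for a unit vector $v$ with $\max_iv_i^2\le1/n$. So $\tilde Q_j$ is a homogeneous sum with variance in $[1,2]$. After normalization, it satisfies the stated bounds on $\tau$ and $\lambda_{\min}$.

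The event $\{\tilde Q_j\ge-1\text{ for all }j\}$ corresponds to a hyperrectangle. It has probability one for Rademacher inputs, because $V_1=V_2=1$. For Gaussian inputs, the central limit theorem shows that the event
\[
S_1^2+S_2^2\le1,\qquad V_1\wedge V_2\ge1+n^{-1/2}
\]
has probability bounded away from zero for large $n$. On this event, some $j$ satisfies $(S_1\cos t_j+S_2\sin t_j)^2\le\pi^2/(4d^2)<n^{-1/2}$. For that $j$ we have $\tilde Q_j<-1$.\qed

\end{document}
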